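\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ntr}{\overline{\mathrm{tr}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sref}[1]{Supplement Sec.~\ref{#1}}

\begin{document}
\title{Lindblad learning beyond the Nyquist limit with uncalibrated readout}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Scalable Lindblad learning usually rests on time derivatives of
observables. If an operation can only be applied an integer number of
times, this confines learning to rotation angles below the Nyquist
limit. The learned model is also biased by readout errors, whose
calibration is corrupted by state-preparation errors. We remove both
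restrictions for models with two-qubit interactions and general
single-qubit dissipation. Our protocol needs no derivatives and uses
circuits of depth zero and one. It solves the linear equations stating
that a channel commutes with its generator. We prove that, at every
evolution time, almost every such Lindbladian is uniquely determined by
these data, and so are the readout fidelities. For randomly perturbed
models with any fixed bound on the rotation angles, the protocol needs
only polynomially many shots and classical operations. This holds on
lattices of any dimension with weak dissipation, including amplitude
damping, and on chains with dissipation of any fixed strength. We also
show that polynomially many shots are necessary in this regime.}

A layer of gates on a quantum processor is often modeled as a channel
$\Lambda=\exp(\tau\mathcal{L})$, where $\tau$ is set by the hardware.
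Van den Berg, Mitchell, Wei, and Malekakhlagh~\cite{BMWM} learned such a
model on a 156-qubit processor from integer powers of $\Lambda$. Their
model, which we adopt, is
\begin{align}\label{Eq:Model}
\mathcal{L}(\rho)&=-i[H,\rho]+\sum_{j,a,b}\beta_j^{ab}
\big(\sigma_j^a\rho\sigma_j^b-\tfrac12\{\sigma_j^b\sigma_j^a,\rho\}\big),
\nonumber\\
H&=\sum_{j,a}h_j^a\sigma_j^a+\sum_{\{j,k\},a,b}J_{jk}^{ab}\sigma_j^a\sigma_k^b .
\end{align}
Here $\beta_j\succeq0$, and $\{j,k\}$ runs over the edges of a known
connected graph on $n\geq2$ qubits. Building on~\cite{SF}, they fit curves
to time series and insert the derivatives into Ehrenfest's equation. They
point out two limitations. Rotations by more than $\pi$ per layer are
aliased, and readout mitigation leaves a bias that more shots do not
remove. Their fine tuning of this bias costs time exponential in the
number of qubits.

Later work addresses these limitations only in part. Several algorithms
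learn general local Lindbladians with a number of shots logarithmic in
$n$~\cite{Arad,Mobus,LTW,Song}. They let the learner choose evolution
times that are short compared with the inverse local strength, and they
assume ideal state preparation and measurement (SPAM). With unknown SPAM
errors, Flammia, Sinha, and Tong~\cite{FST} learn the coefficients that
are always gauge invariant, which excludes the couplings $J$ and the
drift due to amplitude damping. Xu, Liu, and Chen~\cite{XLC} show that
coherent structure restricts the gauge, exactly for Hamiltonians and to
first order for weak unital noise around a known Hamiltonian. Both use
short times or fast control. At long times, Cedillo Vayson de Pradenne,
Cotler, and Huang~\cite{CCH} learn a random local Hamiltonian, up to scale
and sign, from one unitary at a random time. Their proof uses energy
conservation and the spectral theorem, and does not apply to dissipative
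dynamics (see~\sref{SI:Background}).

In this work, we learn all coefficients of Eq.~\eqref{Eq:Model}, including
their scale, at a prescribed $\tau$ that may lie far beyond the Nyquist
limit, and with unknown SPAM errors. To our knowledge, no earlier
polynomial-time guarantee covers an extensive dissipative system at such
times, even with ideal SPAM.

\paragraph*{Proposed learning protocol.}
We assume ideal single-qubit Clifford gates. The initial state $\rho_0$ is
unknown and may be correlated across qubits. Readout is subject to
unknown, independent, possibly asymmetric bit flips, and we write
$m_j=1-p_j(0\!\to\!1)-p_j(1\!\to\!0)$ for the readout fidelity of qubit
$j$. All we require is that, for some $v>0$,
\begin{equation}\label{Eq:Visibility}
m_j\geq v,\qquad |\Tr(\rho_0Z_S)|\geq v^{|S|}
\end{equation}
for all qubits $j$ and sets of qubits $S$, where $Z_S=\prod_{j\in S}Z_j$.

Let $G$ be the matrix of $\tau\mathcal{L}^\dagger$ in the orthonormal
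Pauli basis $\{\ket{P}\}$ of $(\mathbb{C}^4)^{\otimes n}$, and let
$\Phi=e^G$. With $M=\bigotimes_j\mathrm{diag}(1,m_j,m_j,m_j)$, we set
$\tilde G=M^{-1}GM$ and $\tilde\Phi=M^{-1}\Phi M$. Let $e_{pq}$ be the
$4\times4$ matrix units, with index $0$ for the identity, and let $R_a$ be
the matrix of $i[\sigma^a,\cdot]$. Both $G$ and $\tilde G$ lie in the real
linear space $\mathcal{V}$ of matrices
\begin{equation}\label{Eq:Space}
K=\sum_jd_j+\!\sum_{(j,k),a,b}\! R_a^{(j)}\otimes
\big(x_{jk}^{+ab}e_{b0}+x_{jk}^{-ab}e_{0b}\big)^{(k)} .
\end{equation}
Here $d_j$ acts on site $j$ and has a vanishing zeroth column, and $(j,k)$
runs over ordered pairs of neighbors. We write $|K|$ for the largest
absolute coefficient. For $G$ we have $x_{jk}^\pm=\tau J_{jk}$, whereas for
$\tilde G$,
\begin{equation}\label{Eq:Gauge}
x_{jk}^{+}=\tau J_{jk}/m_k,\qquad x_{jk}^{-}=\tau J_{jk}\,m_k .
\end{equation}
Call a pair of Pauli strings \emph{$w$-clustered} if both are supported in
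one connected set of at most $w$ qubits. The protocol has four steps.

First, we run circuits of depth zero and one between layers of random
single-qubit Clifford gates. Ratios of the resulting averages give the
entries of $\tilde\Phi$, and $\rho_0$ cancels (\sref{SI:Data}).

Second, we form the equations
\begin{equation}\label{Eq:Commute}
\bra{Q}\tilde\Phi K-K\tilde\Phi\ket{P}=0
\end{equation}
for all $w$-clustered pairs. This is a linear system $Ax=0$ in the $O(n)$
coefficients of $K\in\mathcal{V}$, and $\tilde G$ solves it exactly for
every $\tau$. We compute the right singular vector of the estimated $A$
with the smallest singular value. We normalize it to $|\hat K|=1$ and
choose its sign such that $\sum_j\Tr\, d_j<0$.

Third, we determine the scale by undoing the measured channel in
postprocessing. We evaluate
\begin{equation}\label{Eq:Rewind}
F(z)=\frac13\sum_a\bra{\sigma_1^a}\tilde\Phi\, e^{-z\hat K}\ket{\sigma_1^a}
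\end{equation}
through a resummed Taylor series, and take the first $z=\hat s\geq0$ at
which it comes close to one. Dissipation rules out earlier returns, so
$\hat s\hat K$ estimates $\tilde G$.

Fourth, Eq.~\eqref{Eq:Gauge} gives $m_k^2=x_{jk}^{-33}/x_{jk}^{+33}$. This
yields $M$, then $G$, and then $h$, $J$, and $\beta$ by a linear change of
coordinates. Dividing the depth-zero data by the $m_k$ also gives the
state-preparation fidelities.

\paragraph*{Guarantees.}
An isolated qubit is always subject to aliasing, so no protocol can succeed
on every model. Our first result shows that such failures are
exceptional. Let $\theta=\tau(h,J,\beta)$ be the vector of real parameters.

\begin{theorem}\label{Thm:Unique}
Fix a connected graph and $\tau>0$. For Lebesgue-almost every $\theta$
the following holds. If another model of the form~\eqref{Eq:Model}, with
its own SPAM errors, produces the same statistics at depths zero and one,
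then it has the same Lindbladian and the same readout fidelities.
\end{theorem}

For a quantitative statement we use smoothed analysis~\cite{ST}. Let $y_j$
collect the parameters of all terms that touch qubit $j$ or one of its
neighbors. A random $\theta$ is \emph{$\varrho$-smooth}, with
$\varrho\geq1$, if each $y_j$ has density at most $\varrho$ conditioned on
all other parameters. For example, take any model, add independent uniform
noise of width $\sigma$ to each Hamiltonian coefficient, and add to each
$\beta_j$ an independent uniform positive matrix of trace at most
$\sigma$. Then $\varrho=\sigma^{-O(1)}$. By a \emph{lattice} we mean a
connected graph of degree at most $\Delta$ whose balls of radius $r\geq1$
contain at most $c_0r^D$ qubits. The heavy-hex lattice is an example.

\begin{theorem}\label{Thm:Main}
Fix $\Delta,c_0,D,v$, and any $g\geq1$. There is a constant
$\gamma_0=e^{-O(g)}$, independent of $n$, with the following property.
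Let $\theta$ be $\varrho$-smooth on a lattice, with
\[
\tau|h_j^a|\leq g,\qquad \tau|J_{jk}^{ab}|\leq g,\qquad
\tau\Tr\beta_j\leq\gamma_0 .
\]
For $\varepsilon,\delta\in(0,\frac12)$, the protocol with
$w=\Theta(\log(n\varrho/\varepsilon\delta))$ returns every entry of
$\theta$ and every $m_j$ to within $\varepsilon$, with probability at
least $1-\delta$ over $\theta$ and the shots. It uses
$(n\varrho/\varepsilon\delta)^{O(1)}$ shots and classical operations. On a
chain, the same holds with $\gamma_0$ replaced by $g$.
\end{theorem}

The Nyquist limit for a single qubit corresponds to $g=\pi/2$.
Theorem~\ref{Thm:Main} allows any constant $g$ and needs no initial guess.
The logarithmic shot counts of short-time algorithms cannot be retained:

\begin{proposition}\label{Prop:Lower}
Let $g=\pi$, fix $\gamma_0>0$, and draw $\theta$ uniformly from the set
allowed in Theorem~\ref{Thm:Main}. Any protocol that learns $\theta$ to
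within $1$ with probability $2/3$ uses $\Lambda$ at least
$\Omega(n^{1/(9\Delta+11)})$ times, even with ideal SPAM, ancillas, and
adaptive control.
\end{proposition}

The main difficulty in Theorem~\ref{Thm:Main} is amplitude damping. It makes
each equation~\eqref{Eq:Commute} depend on unknown coefficients
arbitrarily far away, so the system does not split into finite patches. We
get around this by treating $G$ as a non-Hermitian Hamiltonian on
four-level sites. Taking traces over this larger space gives equations
that involve only the terms at one qubit, and generically determine them
up to scale (\sref{SI:Local}). We do not measure these equations. We show
that they follow, stably, from polynomially many equations that we do
measure (\sref{SI:Transfer}).

\paragraph*{Discussion.}
For the model of Ref.~\cite{BMWM}, neither the Nyquist limit nor the bias
from readout calibration is fundamental. Generic interactions remove both.

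The guarantees are asymptotic. The degree of the polynomial grows with
$g$, our proof gives a very small $\gamma_0$, and we report no simulations
or experiments. Exactly symmetric models, and models with only $T_1$ and
$T_2$ dissipation, form null sets and are covered only after a small
perturbation. The separation of readout errors uses the absence of
two-qubit dissipators from Eq.~\eqref{Eq:Model}. If all such terms are
allowed, the couplings are generically not identifiable~\cite{FST}. We
leave open the treatment of correlated readout errors, and whether strong
dissipation admits a polynomial bound in two or more dimensions.

\onecolumngrid
\clearpage
\appendix
\begin{center}\Large Supplemental Information\end{center}

\section{Background}\label{SI:Background}

One way to find a generator from a single channel is to search over the
branches of the matrix logarithm~\cite{OKC}, at a cost exponential in $n$.
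A second way uses conservation laws. Li, Zou, and Hsieh~\cite{LZH} learn a
Hamiltonian from the conservation of energy after a quench.
Reference~\cite{CCH} proves a polynomial guarantee for this approach,
which, unlike ours, has no restriction on the length of the evolution. Our
use of local minors, anticoncentration, and patching in
Sec.~\ref{SI:Conditioning} follows the outline of their static gap
argument. For classical Markov processes, Hansen and Scheinkman~\cite{HS}
obtained moment conditions from the commutation of the generator with the
transition operator. Equation~\eqref{Eq:Commute} is a quantum counterpart
of these. That Hamiltonian structure constrains the SPAM gauge was
observed in~\cite{FST,XLC}; see~\cite{MCGS} for a related approach to
Pauli noise.

We now fix notation. From Sec.~\ref{SI:Local} on, an \emph{operator} acts
on $(\mathbb{C}^4)^{\otimes n}$, $\Vert\cdot\Vert$ is the spectral norm,
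$\ntr$ is the normalized trace, and
\[
\Gamma_z(X)=e^{zG}Xe^{-zG}.
\]
The positive constants $c$ and $C$ depend only on $\Delta,c_0,D,g,v$ and
may change from line to line.

The form~\eqref{Eq:Space} of $G$ follows from
$[A\otimes B,X\otimes Y]=\frac12[A,X]\otimes\{B,Y\}+\frac12\{A,X\}\otimes[B,Y]$
and the fact that $\frac12\{\sigma^b,\cdot\}$ has matrix $e_{b0}+e_{0b}$.
In $d_j$, the field $h_j$ gives the antisymmetric part of the lower
$3\times3$ block, the symmetric part is
$2\tau(\mathrm{Re}\,\beta_j-\Tr\beta_j)$, and $\mathrm{Im}\,\beta_j$ gives
the zeroth row. Hence $(h_j,\beta_j)\mapsto d_j$ is a linear bijection,
and $\Tr\,d_j=-4\tau\Tr\beta_j$.

Every term of a $K\in\mathcal{V}$ annihilates strings that are trivial on
its support. Counting the terms that act at each step gives a standard
fact, which we call the \emph{growth bound}. Let $P$ be supported in a
connected set $S$ of at most $m$ sites, and let $|K|\leq C$. Then
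$K^k\ket{P}/k!$ is a combination of strings, each supported in a connected
superset of $S$ with at most $m+k$ sites, with coefficients of total
absolute value at most $C^k\binom{m+k-1}{k}\leq C^{m+k}$. The same holds for
the expansion of $\ad_K^k(X)/k!$ into nested commutators, if $X$ is
supported in $S$ and $\Vert X\Vert\leq1$. Finally, a given site lies in at
most $C^m$ connected sets of size at most $m$.

\section{Estimation of the transfer matrix}\label{SI:Data}

In each shot we apply independent uniform single-qubit Clifford gates to
$\rho_0$, then $\Lambda^t$ with $t\in\{0,1\}$, then another such layer, and
measure all qubits. The estimator combines classical shadows~\cite{HKP}
with readout twirling~\cite{TREX}. Let $u_j(\sigma)=\pm3$ if the first gate
on qubit $j$ maps $Z$ to $\pm\sigma$, and let $u_j(\sigma)=0$ otherwise.
Let $u'_j(\sigma)$ be $\pm3$ times the reported outcome if the measured
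observable is $\pm\sigma$, and zero otherwise. Set $u_j(I)=u_j'(I)=1$.

Averaging the rotated input state with weight $\prod_ju_j(Q_j)$ gives
$2^{-n}p_QQ$, where $p_Q=\Tr(\rho_0Z_{\mathrm{supp}\,Q})$. Averaging
$\prod_ju_j'(P_j)$ gives the expectation of $m_PP$, where
$m_P=\prod_{j\in\mathrm{supp}\,P}m_j$; the random signs cancel the
asymmetric part of the readout error. Therefore
\begin{equation}\label{Eq:Ratio}
D_t(Q,P):=\mathbb{E}\prod_ju_j(Q_j)u_j'(P_j)=p_Q\,(\Phi^t)_{QP}\,m_P,
\qquad
\tilde\Phi_{QP}=\frac{D_1(Q,P)}{D_0(Q,Q)} .
\end{equation}
There are at most $nC^w$ pairs that are $w$-clustered. Their equations
involve at most $n^2C^w$ entries of $\tilde\Phi$, indexed by strings of
weight at most $w+2$. For these strings the random variable in
Eq.~\eqref{Eq:Ratio} is at most $9^{w+2}$ in absolute value, and
$|D_0(Q,Q)|\geq v^{2(w+2)}$. By Hoeffding's inequality, for any constant
$C_1$, we can estimate all these entries and all $w$-clustered entries to
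within $C_1^{-w}$ using $e^{O(w)}\log(n/\delta)$ shots, with failure
probability at most $\delta/2$.

\section{Local equations}\label{SI:Local}

Let $K\in\mathcal{V}$, let $V$ and $V'$ be matrix units on site $j$, and
let $t\geq1$ be an integer. Define
\begin{equation}\label{Eq:Psi}
\Psi_{t,V,V'}(K)=\ntr\big(V\,[\Gamma_t(K)-K,\Gamma_t(V')]\big)
=\ntr\big(V\,\Gamma_t([K,V'])\big)-\ntr\big([V,K]\,\Gamma_t(V')\big).
\end{equation}
The first form vanishes if $K$ commutes with $\Phi$. The second depends
only on the vector $K^{(j)}$ of the $N_j\leq12+36\Delta$ coefficients of
terms that touch $j$. Taking all $V,V'$ and all $t\leq T:=156\Delta+26$,
we write these linear forms as $B_j(\theta)K^{(j)}$. The matrix $B_j$ has
constant size, its entries are entire functions of $\theta$, and
$B_jG^{(j)}=0$.

\begin{lemma}\label{Lem:Rank}
There are a real value $y_j^*$ of $y_j$ and a minor $\mu_j$ of $B_j$ of
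order $N_j-1$ such that, at $y_j=y_j^*$, the minor is nonzero and
independent of all other parameters. Both choices depend only on the
degree of $j$.
\end{lemma}

The point $y_j^*$ does not have to describe a physical model.

\begin{proof}
\emph{The reference point.} Set all couplings in $y_j$ to zero, except on
the edges at $j$. This decouples the star around $j$ from the other qubits,
so $B_j$ does not depend on their parameters. On the star take
$G=G_0+\chi G_1$, with $\chi$ small. In $G_0$, site $j$ carries
$\mathrm{diag}(\lambda_0,\dots,\lambda_3)$ with $\lambda_0=0$, and each
neighbor carries its own $\mathrm{diag}(\nu_0,\dots,\nu_3)$ with $\nu_0=0$.
All nonzero entries are chosen real and rationally independent. In $G_1$,
every coupling on every edge at $j$ equals one.

On each edge, $G_1=\sum_\omega g_\omega O_\omega$ with $g_\omega=\pm2$ and
$O_\omega=e_{pq}\otimes e_{rs}$. Here $\omega=(pq,rs)$ runs over all index
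choices with $p\neq q$, $r\neq s$, and exactly one index equal to zero.
Each $O_\omega$ is an eigenvector of $\ad_{G_0}$ with eigenvalue
$\Omega_\omega=\lambda_p-\lambda_q+\nu_r-\nu_s\neq0$. We parametrize the
terms of $K$ that touch $j$ as
\[
d+\chi^2d'+\chi K_1,\qquad K_1=\sum x_\omega g_\omega O_\omega ,
\]
where $d=\mathrm{diag}(d_0,\dots,d_3)$ with $d_0=0$, and $d'$ is off
diagonal. Since $R_a$ is antisymmetric, $x_\omega$ is unchanged when we
transpose the pair of indices that contains no zero. We call this the
\emph{pairing rule}.

\emph{The limiting equations.} Let $\Pi$ be the normalized partial trace
onto site $j$. The equations $B_jK^{(j)}=0$ state that
$\Pi[\Gamma_t,\ad_K]\Pi=0$ for $t=1,\dots,T$. Expand
$\Gamma_t=\sum_i\chi^i\Gamma_t^{(i)}$. The terms of order $1$ and $\chi$
vanish, because $d$ commutes with $G_0$ and each $e_{rs}$ is traceless.
After division by $\chi^2$, the equations converge as $\chi\to0$ to
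\begin{equation}\label{Eq:Limit}
\Pi\Big([\Gamma_t^{(2)},\ad_d]+[\Gamma_t^{(1)},\ad_{K_1}]
+[\Gamma_t^{(0)},\ad_{d'}]\Big)\Pi=0 .
\end{equation}
It suffices to show that the solutions of Eq.~\eqref{Eq:Limit} form a
line. Then a minor of order $N_j-1$ is nonzero in the limit, and hence for
some small $\chi\neq0$.

As functions of $t$, the entries of Eq.~\eqref{Eq:Limit} are combinations
of $e^{\lambda t}$ and $te^{\lambda t}$, for the 13 values
$\lambda=\lambda_u-\lambda_{u'}$, and of $e^{\mu t}$, for the at most
$156\Delta$ values $\mu=\lambda_u-\lambda_{u'}+\nu_r-\nu_s$ with $r\neq s$.
The exponents are real and there are at most $T$ functions, so they are
linearly independent on $t=1,\dots,T$. Every coefficient must therefore
vanish.

\emph{One coefficient.} Fix a neighbor, indices $r\neq s$ and $u\neq u'$,
and the corresponding $\mu$. By rational independence, $e^{\mu t}$ arises
only from second-order paths through $Y=e_{uu'}\otimes e_{rs}$. A term
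$\omega=(pq,rs)$ with $p=u$ or $q=u'$ takes a matrix unit
$V_{\rm in}$ to $Y$, with some amplitude $a\neq0$. A term
$\omega'=(p'q',sr)$ with $q'=u$ or $p'=u'$ takes $Y$ to a matrix unit
$V_{\rm out}$, with amplitude $b\neq0$. Given $Y$, the term $\omega$ is
determined by $V_{\rm in}$, and $\omega'$ by $V_{\rm out}$.

In Duhamel's formula, the coefficients of $e^{\mu t}$ are $a/\Omega_\omega$
for $V_{\rm in}\to Y$ in $\Gamma^{(1)}_t$, then $-b/\Omega_{\omega'}$ for
$Y\to V_{\rm out}$ in $\Gamma^{(1)}_t$, and
$-ab/(\Omega_\omega\Omega_{\omega'})$ for $V_{\rm in}\to V_{\rm out}$ in
$\Gamma^{(2)}_t$. The $\ad_d$ eigenvalue of $V_{\rm out}$ exceeds that of
$V_{\rm in}$ by $(d_p-d_q)+(d_{p'}-d_{q'})$. So the coefficient of
$e^{\mu t}$ in this entry of Eq.~\eqref{Eq:Limit} is
\[
-\frac{ab}{\Omega_\omega\Omega_{\omega'}}\,(z_\omega+z_{\omega'}),
\qquad\text{where}\quad z_{pq,rs}:=x_{pq,rs}\,\Omega_{pq,rs}-(d_p-d_q).
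\]

\emph{Solving the equations.} The choice $(u,u')=(p,q)$ gives
$z_{qp,sr}=-z_{pq,rs}$. If $p\neq\tilde q$, the choice
$(u,u')=(p,\tilde q)$ gives
$z_{pq,rs}=-z_{\tilde q\tilde p,sr}=z_{\tilde p\tilde q,rs}$. For fixed
$rs$, this links any two of the six allowed pairs $pq$ unless they are
transposes of each other. Hence $z_{pq,rs}=z_{rs}$ does not depend on $pq$,
and $z_{sr}=-z_{rs}$. We now have
\[
x_{pq,rs}(\lambda_p-\lambda_q+\nu_r-\nu_s)=d_p-d_q+z_{rs}.
\]
Adding and subtracting the equation of the partner under the pairing rule
gives
\[
x_{pq,rs}=\frac{d_p-d_q}{\lambda_p-\lambda_q}=\frac{z_{rs}}{\nu_r-\nu_s}.
\]
Taking $r,s\neq0$ shows that $d_p/\lambda_p$ is the same number $\kappa$
for $p=1,2,3$. Thus $d_p=\kappa\lambda_p$, and $x_\omega=\kappa$ on every
edge. Subtracting $\kappa$ times the solution $K=G$ leaves
$\Pi[\Gamma_1^{(0)},\ad_{d'}]\Pi=0$. This says that $\Gamma_1^{(0)}(d')-d'$
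commutes with all operators on site $j$. It is off diagonal, so it
vanishes, and $d'=0$ because the $\lambda_p$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Unique}]
Each $\mu_j$ is a nonzero real-analytic function. So for almost every
$\theta$, all $\mu_j$, all $J_{jk}^{33}$, and $\Tr\beta_1$ are nonzero. Let
a second model, marked by primes, give the same statistics. By
Eq.~\eqref{Eq:Ratio}, $\tilde\Phi'=\tilde\Phi$, so
$K=M\tilde G'M^{-1}\in\mathcal{V}$ commutes with $\Phi$. Then
$B_jK^{(j)}=0$, and so $K^{(j)}=\kappa_jG^{(j)}$ for every $j$. Neighbors
share a nonzero coefficient, which forces all $\kappa_j$ to be equal.
Hence $\tilde G'=\kappa\tilde G$. Comparing determinants gives
$e^{\kappa\Tr G}=e^{\Tr G}$, and $\Tr\, G<0$ gives $\kappa=1$. Now
Eq.~\eqref{Eq:Gauge} yields $M'=M$, and therefore $G'=G$.
\end{proof}

\section{Conjugation and analytic continuation}\label{SI:Tools}

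The map $\Gamma_t$ involves backward dissipative evolution, so we must
bound it independently of $n$. We also allow the parameters near one qubit
to be complex.

\begin{lemma}\label{Lem:Conj}
There is a $\gamma_0=e^{-O(g)}$ such that the following holds. Let $\theta$
obey the bounds of Theorem~\ref{Thm:Main}, except that one block $y_j$ may
have arbitrary complex entries of size $O(g)$. If $X$ is supported on a
connected set of $m$ sites, then $\Vert\Gamma_z(X)\Vert\leq C^m\Vert X\Vert$
for all $z$ within distance $c$ of $[-T,T]$.
\end{lemma}

\begin{proof}
Let $\mathcal{A}_m$ be the span of all operators acting on at most $m$
sites. We first recall a commutator bound due to Kuwahara~\cite{Kuw}, with
a short proof. If $F$ is a sum of site and edge terms of norm at most $f$,
and $X\in\mathcal{A}_m$, then
\begin{equation}\label{Eq:Bernstein}
[F,X]\in\mathcal{A}_{m+1},\qquad
\Vert[F,X]\Vert\leq8\Delta fm\Vert X\Vert .
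\end{equation}
Indeed, edge coloring and separation of Hermitian and anti-Hermitian parts
split $F$ into at most $4\Delta$ pieces. Up to a phase, each piece $F'$ is
a sum of Hermitian terms with disjoint supports. The function
$e^{itF'}Xe^{-itF'}$ has exponential type at most $2fm$ and norm
$\Vert X\Vert$ on the real axis. By Bernstein's inequality, its derivative
has norm at most $2fm\Vert X\Vert$.

Write $G=G_a+G_s+G_b$. Here $G_b$ contains the terms parametrized by $y_j$,
and $G_a$ and $G_s$ are the anti-Hermitian and Hermitian parts of the rest.
All terms have norm at most $f=O(g)$, and those of $G_s$, which are purely
dissipative, have norm at most $\gamma'=O(\gamma_0)$. Consider
$G_a+uG_s+G_b$ for complex $|u|\leq R:=f/\gamma'$. Put $s=1/(384\Delta f)$,
and let $X\in\mathcal{A}_m$ have norm one. By Eq.~\eqref{Eq:Bernstein}, for
$|z|\leq s$, the $k$th Taylor term in $z$ of the conjugated operator lies
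in $\mathcal{A}_{m+k}$ and has norm at most
\begin{equation}\label{Eq:Taylor}
\binom{m+k-1}{k}16^{-k}\leq2^m8^{-k}.
\end{equation}
The conjugated operator therefore has norm at most $2^{m+1}$.

Now let $z\in[-s,s]$ be real. For imaginary $u$, the generator is
anti-Hermitian apart from $G_b$, so the norm is at most
$C_b=e^{2s\Vert G_b\Vert}$. In the half disk $\mathrm{Re}\,u>0$, $|u|<R$,
the arc has harmonic measure $\frac4\pi\arctan\frac1R\leq\frac2R$ at $u=1$.
The two-constants theorem gives
$\Vert\Gamma_z(X)\Vert\leq C_be^{\vartheta m}$, with $\vartheta=3/R$.

To iterate this, define
$\Vert X\Vert_\kappa=\inf\sum_{m\geq1}e^{\kappa m}\Vert X_m\Vert$, where
the infimum is over decompositions $X=\sum_mX_m$ with
$X_m\in\mathcal{A}_m$. Let $0\leq\kappa\leq\frac12$. For $X$ as above, the
Taylor terms with $k>m$ have total weighted norm at most
$\sum_k(e/4)^k\leq3$, and total norm at most one. The sum of the remaining
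terms thus has norm at most $C_be^{\vartheta m}+1$, and it lies in
$\mathcal{A}_{2m}$. It follows that, for every operator $X$,
\[
\Vert\Gamma_z(X)\Vert_\kappa\leq(C_b+4)\Vert X\Vert_{2\kappa+\vartheta}.
\]
Starting at $\kappa=0$, we apply this $p=\lceil T/s\rceil=O(g)$ times. If
$2^p\vartheta\leq\frac12$, which defines $\gamma_0$, we obtain
$\Vert\Gamma_t(X)\Vert\leq C\Vert X\Vert_{1/2}$ for $t\in[-T,T]$. Finally,
Eq.~\eqref{Eq:Taylor} gives $\Vert\Gamma_z(X)\Vert_{1/2}\leq C^m\Vert X\Vert$
for $X\in\mathcal{A}_m$ and complex $|z|\leq s$. Composing the two maps
proves the claim.

On a chain no smallness is needed, by Araki's argument~\cite{Araki}. A
nested commutator on an interval of length $\ell$ is acted on by at most
$2\ell$ terms inside the interval and two terms that extend it. Each
contributes a factor of at most $2f$. Summing over the number $i$ of
extensions gives
$\Vert\Gamma_z(X)\Vert\leq\Vert X\Vert\sum_i(4f|z|)^ie^{4f|z|(m+i)}/i!
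\leq C^m\Vert X\Vert$.
\end{proof}

The next lemma is the standard resummation of a Taylor series through a
conformal map; see~\cite{Barvinok,WA}.

\begin{lemma}\label{Lem:Cont}
Fix $r,L>0$. For each $m\geq0$ there are efficiently computable weights
$\pi_0=1$ and $\pi_1,\dots,\pi_m\in[0,1]$ with the following property. Let
$0\leq t\leq L$, and let the vector-valued function $F=\sum_kF_kz^k$ extend
analytically, with norm at most $M_F$, to all points within distance $r$ of
$[0,t]$. Then
\[
\Big\Vert F(t)-\sum_{k\leq m}\pi_kt^kF_k\Big\Vert\leq CM_Fe^{-cm},
\]
where $c$ and $C$ depend only on $r/L$.
\end{lemma}

\begin{proof}
Let $a=r/2L$, $b=1-e^{-1/a}$, and $\varphi(y)=-a\log(1-by)$. Then
$\varphi(0)=0$ and $\varphi(1)=1$. The disk of radius
$(1-\frac12e^{-1/a})/b>1$ is mapped to within distance $2a$ of $[0,1]$.
Truncate the Taylor series of $F(t\varphi(y))$ at degree $m$, set $y=1$,
and bound the remainder by Cauchy's estimate. The weight $\pi_k$ is a
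partial sum of the coefficients of $\varphi^k$, which are nonnegative and
sum to one.
\end{proof}

\section{From measured equations to local equations}\label{SI:Transfer}

\begin{proposition}\label{Prop:Transfer}
Let $\theta$ obey the bounds of Theorem~\ref{Thm:Main}, and let
$\xi\in(0,\frac12)$. There is a $w=O(\log(n/\xi))$ such that the following
holds for every $K\in\mathcal{V}$ with $|K|\leq1$. If
$|[\Phi,K]_{QP}|\leq C^{-w}$ for all $w$-clustered pairs, then
$\Vert B_jK^{(j)}\Vert\leq\xi$ for all $j$.
\end{proposition}

\begin{proof}
Let $E=\Gamma_1(K)-K=[\Phi,K]\Phi^{-1}$. By Lemma~\ref{Lem:Conj},
$\Vert E\Vert\leq Cn$. Fix integers $m_0<m_1<m_2<m_3$, to be chosen below,
and define:
\begin{itemize}
\item $\eta_1$, the largest $|\ntr(EW)|$ over traceless $W$ with
$\Vert W\Vert\leq1$ supported on a connected set of at most $m_0+1$ sites;
\item $\eta_2$, the largest $|E_{QP}|$ over $m_2$-clustered pairs;
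\item $\eta_3$, the largest $|[\Phi,K]_{QP}|$ over $(m_2+m_3)$-clustered
pairs.
\end{itemize}

\emph{Step 1: local equations in terms of $\eta_1$.} Since
$\Gamma_t(K)-K=\sum_{i=0}^{t-1}\Gamma_i(E)$, and $\Gamma_i$ preserves
products and traces,
\[
\Psi_{t,V,V'}(K)=\sum_{i=0}^{t-1}F^{(i)}(1),\qquad
F^{(i)}(z)=\ntr\big(E\,[\Gamma_{(t-i)z}(V'),\Gamma_{-iz}(V)]\big).
\]
By Lemma~\ref{Lem:Conj}, $|F^{(i)}|\leq Cn$ on a fixed neighborhood of
$[0,1]$. By the growth bound, its $k$th Taylor coefficient is a sum of
terms $\ntr(EW)$. The $W$ are commutators, hence traceless, on connected
sets of at most $k+1$ sites, and their norms sum to at most $C^{k+1}$.
Lemma~\ref{Lem:Cont} gives
\begin{equation}\label{Eq:Step1}
\Vert B_jK^{(j)}\Vert\leq C^{m_0}\eta_1+Cne^{-cm_0}.
\end{equation}

\emph{Step 2: $\eta_1$ in terms of $\eta_2$.} The trace runs over strings of
all weights, whereas $\eta_2$ controls only short ones. We interpolate in
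the density of the strings. Fix $W$ as above, supported on the connected
set $S$. For a set $U$ of sites disjoint from $S$, let $f(U)$ be the average
of $\bra{P}EW\ket{P}$ over all strings $P$ supported within $S\cup U$. Put
\[
\hat f(U)=\sum_{U'\subseteq U}(-1)^{|U\setminus U'|}f(U'),\qquad
p(x)=\sum_U\hat f(U)\,x^{|U|}.
\]
For $x\in[0,1]$, $p(x)$ is the expectation of $f(U)$ when $U$ contains each
site outside $S$ independently with probability $x$. In particular,
$p(1)=\ntr(EW)$.

Apply Lemma~\ref{Lem:Cont} to $\Gamma_z(K)$ and take differences of
successive approximants. This gives $E=\sum_{r\geq1}E_r$, where
$\Vert E_r\Vert\leq Cne^{-cr}$ and $E_r$ is a sum of terms on connected
sets of at most $r+2$ sites. Define $f_r$, $\hat f_r$, and $p_r$ from $E_r$
in the same way. A term disjoint from $S$ contributes nothing, because $W$
is traceless. Any other term contributes to $\hat f_r(U)$ only if its
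support contains $U$. This has two consequences.

First, $p_r$ is a polynomial of degree at most $r+2$, bounded by
$\Vert E_r\Vert$ on $[0,1]$. By the Bernstein--Walsh inequality, it is
bounded by $e^{c(r+2)/2}\Vert E_r\Vert$ on a fixed ellipse around $[0,1]$.
So $|p|\leq Cn$ on that ellipse, and Lemma~\ref{Lem:Cont} gives
\[
|\ntr(EW)|\leq\sum_{|U|\leq m_1}|\hat f(U)|+Cne^{-cm_1}.
\]

Second, let $\ell(U)$ be the size of the smallest connected set containing
$S\cup U$. Then $\hat f_r(U)=0$ unless $\ell(U)\leq|S|+r+2$, and hence
\[
|\hat f(U)|\leq Cn\,2^{|U|}e^{-c(\ell(U)-|S|)} .
\]
Start at a fixed site of $S$ and traverse a spanning tree of that smallest
set. This visits the $k$ sites of $U$ in some order, along a walk of length
at most $2\ell(U)$. On a lattice, it follows that
\[
\sum_{|U|=k}e^{-c\ell(U)/2}\leq
\Big(\max_i\sum_{i'}e^{-c\,\mathrm{dist}(i,i')/4}\Big)^k\leq C^k .
\]
Thus the sets with $|U|\leq m_1$ and $\ell(U)>m_2$ contribute at most
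$nC^{m_0+m_1}e^{-cm_2/2}$. There are at most $C^{m_2}$ sets with
$\ell(U)\leq m_2$, and each has $|\hat f(U)|\leq2^{|U|+|S|}\eta_2$.
Altogether,
\begin{equation}\label{Eq:Step2}
\eta_1\leq C^{m_2}\eta_2+nC^{m_0+m_1}e^{-cm_2}+Cne^{-cm_1}.
\end{equation}

\emph{Step 3: $\eta_2$ in terms of $\eta_3$.} Let $(Q,P)$ be
$m_2$-clustered, and let $X_P=\bigotimes_{j\in\mathrm{supp}\,P}e_{P_j0}$.
Then $X_P\ket{I}=\ket{P}$. Since $G\ket{I}=0$,
\[
F(z):=\bra{Q}[\Phi,K]e^{-zG}\ket{P}=\bra{Q}E\,\Gamma_{1-z}(X_P)\ket{I}.
\]
We have $F(1)=E_{QP}$, and Lemma~\ref{Lem:Conj} gives $|F|\leq nC^{m_2}$ on
a fixed neighborhood of $[0,1]$. By the growth bound, the $k$th Taylor
coefficient is at most $C^{m_2+k}\eta_3$ for $k\leq m_3$.
Lemma~\ref{Lem:Cont} gives
\begin{equation}\label{Eq:Step3}
\eta_2\leq C^{m_2+m_3}\eta_3+nC^{m_2}e^{-cm_3}.
\end{equation}

Substitute Eqs.~\eqref{Eq:Step3} and~\eqref{Eq:Step2} into
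Eq.~\eqref{Eq:Step1}. Take $m_0$ to be a large constant times
$\log(n/\xi)$, and each subsequent $m_i$ a large constant times $m_{i-1}$.
Each truncation error is multiplied only by $n$ and by exponentials in
earlier $m_i$, so their sum is at most $\xi/2$. With $w=m_2+m_3$, the
remaining term is at most $C^w\eta_3$. Enlarging the constant in the
hypothesis makes it at most $\xi/2$.
\end{proof}

\section{Conditioning of the linear system}\label{SI:Conditioning}

\begin{lemma}\label{Lem:Good}
In the setting of Theorem~\ref{Thm:Main}, there is an
$\eta=(\delta/n\varrho)^{O(1)}$ such that, with probability at least
$1-\delta/2$, all $|\mu_j|$, all $\tau|J_{jk}^{33}|$, and $\tau\Tr\beta_1$
are at least $\eta$.
\end{lemma}

\begin{proof}
We use Cartan's estimate~\cite[Sec.~11.3]{Levin}. If $F$ is holomorphic
with $|F|\leq M_F$ for $|z|\leq2eR$, and $|F(0)|=1$, then for small $u>0$
we have $\log|F(z)|\geq-\log(15e^3/u)\log M_F$ for all $|z|\leq R$ outside
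a family of disks of total radius at most $uR$.

Condition on all parameters outside $y_j$. The allowed values of $y_j$ lie
within distance $R=O(g)$ of $y_j^*$. By Lemma~\ref{Lem:Conj},
$|\mu_j|\leq C$ on the complex ball of radius $2eR$ around $y_j^*$. By
Lemma~\ref{Lem:Rank}, $|\mu_j(y_j^*)|\geq c$. Both bounds are uniform in the
conditioning. So on each real line through $y_j^*$, the points within
distance $R$ where $|\mu_j|<\eta$ have measure at most $C\eta^c$. Integrating
in polar coordinates gives $\Pr(|\mu_j|<\eta)\leq C\varrho\eta^c$. Each of
the other events has probability at most $C\varrho\eta$. A union bound
completes the proof.
\end{proof}

From now on assume that this event occurs, and that the estimates of
Sec.~\ref{SI:Data} are accurate. The product of the $N_j-1$ largest singular
values of $B_j$ is at least $|\mu_j|$, and each is at most $C$. So each is
at least $\eta/C$, and the kernel of $B_j$ is spanned by $G^{(j)}$. If
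$\Vert B_jK^{(j)}\Vert\leq\xi$ for all $j$, then
$|K^{(j)}-\kappa_jG^{(j)}|\leq C\xi/\eta$ for some numbers $\kappa_j$.
Neighbors share a coefficient of $G$ of size at least $\eta$, so their
$\kappa_j$ differ by at most $C\xi/\eta^2$. Summing along paths,
\begin{equation}\label{Eq:Patch}
|K-\kappa_1G|\leq Cn\xi/\eta^2 .
\end{equation}

Let $\hat A$ be the estimate of $A$, and let $\hat x$ be its unit singular
vector with the smallest singular value. Since $A$ has a null vector,
$\Vert A\hat x\Vert\leq2\Vert\hat A-A\Vert$. Regard $\hat x$ as an element
of $\mathcal{V}$ and put $K=vM\hat xM^{-1}$. Then $|K|\leq1$, and the
$w$-clustered entries of $[\Phi,K]=vM[\tilde\Phi,\hat x]M^{-1}$ are at most
$v^{-w}\Vert A\hat x\Vert$. For $w\geq\log n$ and a large enough constant
$C_1$ in Sec.~\ref{SI:Data}, Proposition~\ref{Prop:Transfer} applies. Using
Eq.~\eqref{Eq:Patch} and $|\hat x|\geq c/\sqrt n$, we obtain
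\begin{equation}\label{Eq:Direction}
|\hat K-\tilde G/s|\leq\xi':=Cn^{3/2}\xi/\eta^2,
\qquad s:=|\tilde G|\in[v\eta,C].
\end{equation}
The protocol picks the correct sign as soon as $n\xi'\leq c\eta$, because
$\sum_j\Tr\,d_j\leq-4\eta$ for $\tilde G$.

\section{Recovery of the scale and the readout errors}\label{SI:Scale}

Define $f(t)=\frac13\sum_a\bra{\sigma_1^a}e^{tG}\ket{\sigma_1^a}$. These
diagonal entries are unchanged by conjugation with $M$. If we use the exact
direction $\tilde G/s$ in Eq.~\eqref{Eq:Rewind}, we therefore get
$F(z)=f(1-z/s)$, and $F(s)=1$.

\begin{lemma}\label{Lem:NoReturn}
If $\tau\Tr\beta_1\geq\eta$, then $f(t)\leq1-c\eta t$ for $0\leq t\leq1$.
\end{lemma}

\begin{proof}
In this proof we regard $G$ as a map on qubit observables, with their
operator norm. Let $\mathcal{D}$ be the dissipator of qubit 1 in $G$, and
let $G'=G-\mathcal{D}$. Both $G$ and $G'$ generate unital completely
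positive maps. These contract the norm, and also the seminorm
$\mathrm{osc}(X)=\min_a\Vert X-aI\Vert$.

On Bloch vectors, $\mathcal{D}$ is symmetric with trace $-4\tau\Tr\beta_1$.
So there is a unit combination $\sigma$ of the $\sigma_1^a$ with
$\mathcal{D}\sigma=-\kappa\sigma+aI$, where $\kappa\geq\tau\Tr\beta_1$ and
$\Vert\mathcal{D}\Vert\leq C\kappa$. Both $e^{uG}\sigma$ and
$e^{uG'}\sigma$ are within $Cu$ of $\sigma$. Duhamel's formula gives
\[
e^{tG}\sigma=e^{tG'}\sigma+\int_0^te^{(t-u)G'}\mathcal{D}e^{uG}\sigma\,du
=(1-\kappa t)\,e^{tG'}\sigma+atI+O(\kappa t^2).
\]
Hence $\mathrm{osc}(e^{tG}\sigma)\leq1-\kappa t/2$ up to some constant time
$t_0$, and it does not increase afterwards. Now evaluate $f$ in an
orthonormal basis that contains $\sigma$. The corresponding diagonal entry
is at most $\mathrm{osc}(e^{tG}\sigma)$, and the other two are at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
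The coefficients of $G/s$ are at most $1/v$. By the growth bound, the Pauli
coefficients of $e^{-zG/s}\sigma_1^a$ have total absolute value at most $2$
for complex $|z|\leq c$. The entries of $e^{tG}$ are at most one in absolute
value for $t\geq0$. Thus $|F|\leq2$ within distance $c$ of $[0,s]$, and $F$
is $C$-Lipschitz on $[0,s]$.

Fix a tolerance $\zeta$ and an order $m=O(\log(1/\zeta))$. With the weights
of Lemma~\ref{Lem:Cont}, the protocol computes
\[
\hat F(z)=\sum_{k\leq m}\pi_k\frac{(-z)^k}{3\,k!}\sum_a
\bra{\sigma_1^a}\tilde\Phi\,\hat K^k\ket{\sigma_1^a}
\]
from the estimated entries of $\tilde\Phi$. Only $(m+1)$-clustered entries
occur, and one evaluation takes $C^m$ operations. By the growth bound, the
errors in $\hat K$ and $\tilde\Phi$ are amplified by at most $C^m$. If they
are below $\zeta C^{-m}/2$, then $|\hat F-F|\leq\zeta$ on $[0,s]$.

The protocol scans a grid of spacing $c\zeta$ starting at zero, and stops at
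the first point $\hat s$ with $\hat F(\hat s)\geq1-2\zeta$. The last grid
point in $[0,s]$ passes this test, so $\hat s\leq s$ and
$F(\hat s)\geq1-3\zeta$. Lemma~\ref{Lem:NoReturn} gives
$1-\hat s/s\leq C\zeta/\eta$. Together with Eq.~\eqref{Eq:Direction}, and
since $\xi'\leq\zeta$, we find $|\hat s\hat K-\tilde G|\leq C\zeta/\eta$.

The coefficients $x_{jk}^{\pm33}$ of $\tilde G$ have size at least $v\eta$.
So Eq.~\eqref{Eq:Gauge} determines each $m_k$ to within $C\zeta/\eta^2$, and
the same bound follows for $G=M\tilde GM^{-1}$ and for $\theta$. Projecting
each $\beta_j$ onto the positive cone makes the model physical and changes
the error by at most a constant factor.

It remains to choose $\zeta=c\varepsilon\eta^2$, and then $\xi$ such that
$\xi'\leq\min(\zeta C^{-m}/2,\,c\eta/n)$. Both are inverse polynomials in
$n\varrho/\varepsilon\delta$. Hence $w=O(\log(n\varrho/\varepsilon\delta))$
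suffices, and the numbers of shots, equations, and grid points are all
polynomial. The total failure probability is at most $\delta$.
\end{proof}

\section{Lower bound on the number of shots}\label{SI:Lower}

\begin{proof}[Proof of Proposition~\ref{Prop:Lower}]
Call qubit $j$ \emph{quiet} if $\tau\Tr\beta_j$ and all Hamiltonian
parameters touching $j$, other than $\tau h_j^3$, are at most $\eta$ in
absolute value. For small $\eta$ this has probability at least $c\eta^p$,
where $p=9\Delta+11$. The graph has $n/(\Delta+1)$ pairwise nonadjacent
qubits, and for these the events are independent. So for $\eta=Cn^{-1/p}$,
a quiet qubit exists with probability at least $0.99$.

On this event, replace $\tau h_j^3$ by
$\tau h_j^3-\pi\,\mathrm{sgn}(h_j^3)$ for the first quiet qubit $j$. This
is a measure-preserving involution. If the small terms at $j$ are removed,
the two channels are identical. By Duhamel's formula, the actual channels
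differ by at most $C\eta$ in diamond norm. After $N$ uses, the output
distributions of any protocol differ by at most $CN\eta$ in total
variation. No output is within $1$ of both parameter vectors, so the
success probability is at most $0.01+\frac12+CN\eta$. Reaching $2/3$
requires $N\geq c/\eta$.
\end{proof}

\twocolumngrid
\begin{thebibliography}{99}
\bibitem{BMWM} E. van den Berg, B. Mitchell, K. X. Wei, and
M. Malekakhlagh, Large-scale Lindblad learning from time-series data,
arXiv:2512.08165.
\bibitem{SF} D. Stilck Fran\c{c}a \emph{et al.}, Efficient and robust
estimation of many-qubit Hamiltonians, Nat. Commun. \textbf{15}, 311
(2024).
\bibitem{Arad} I. Arad, Z. Chen, N. Guo, P. Rebentrost, and Z. Yu,
Near-optimal learning of local Lindbladians, arXiv:2606.20535.
\bibitem{Mobus} T. M\"obus, T. Bergamaschi, D. Stilck Fran\c{c}a, and
C. Rouz\'e, Robust structure learning of $k$-local Lindbladians,
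arXiv:2606.23652.
\bibitem{LTW} L. Lewis, E. Tang, and J. Wright, Learning the structure of
open quantum systems, arXiv:2606.30358.
\bibitem{Song} J. Song, Y. Zhang, X. Yuan, and Y. Wu, Efficient Lindbladian
learning from constant-time Pauli responses, arXiv:2607.25795.
\bibitem{FST} S. T. Flammia, S. D. Sinha, and Y. Tong, Gauge freedom and
efficient algorithms for Lindbladian learning, arXiv:2609.35265.
\bibitem{XLC} Z. Xu, G. Liu, and S. Chen, SPAM-robust learnability of
quantum dynamics, arXiv:2611.05561.
\bibitem{CCH} C. Cedillo Vayson de Pradenne, J. Cotler, and H.-Y. Huang,
Learning Hamiltonians at long times, arXiv:2606.05690.
\bibitem{ST} D. A. Spielman and S.-H. Teng, Smoothed analysis of
algorithms, J. ACM \textbf{51}, 385 (2004).
\bibitem{OKC} E. Onorati, T. Kohler, and T. S. Cubitt, Fitting quantum
noise models to tomography data, Quantum \textbf{7}, 1197 (2023).
\bibitem{LZH} Z. Li, L. Zou, and T. H. Hsieh, Hamiltonian tomography via
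quantum quench, Phys. Rev. Lett. \textbf{124}, 160502 (2020).
\bibitem{HS} L. P. Hansen and J. A. Scheinkman, Back to the future:
Generating moment implications for continuous-time Markov processes,
Econometrica \textbf{63}, 767 (1995).
\bibitem{MCGS} M. Malekakhlagh, E. H. Chen, L. C. G. Govia, and A. Seif,
Symmetries of Pauli noise from Lindbladian dynamics, arXiv:2607.02481.
\bibitem{HKP} H.-Y. Huang, R. Kueng, and J. Preskill, Predicting many
properties of a quantum system from very few measurements, Nat. Phys.
\textbf{16}, 1050 (2020).
\bibitem{TREX} E. van den Berg, Z. K. Minev, and K. Temme, Model-free
readout-error mitigation for quantum expectation values, Phys. Rev. A
\textbf{105}, 032620 (2022).
\bibitem{Kuw} T. Kuwahara, Exponential bound on information spreading
induced by quantum many-body dynamics with long-range interactions,
arXiv:1509.00521.
\bibitem{Araki} H. Araki, Gibbs states of a one dimensional quantum
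lattice, Commun. Math. Phys. \textbf{14}, 120 (1969).
\bibitem{Barvinok} A. Barvinok, \emph{Combinatorics and Complexity of
Partition Functions} (Springer, 2016).
\bibitem{WA} D. S. Wild and \'A. M. Alhambra, Classical simulation of
short-time quantum dynamics, PRX Quantum \textbf{4}, 020340 (2023).
\bibitem{Levin} B. Ya. Levin, \emph{Lectures on Entire Functions}
(American Mathematical Society, 1996).
\end{thebibliography}
\end{document}
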